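\documentclass[aps,tightenlines,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\ve}{\varepsilon}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{Decay constants of heavy $P$-wave mesons at next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay constants of the $^3P_0$, $^3P_1$ and $^1P_1$ states of a heavy quark and antiquark are derived in weakly coupled potential NRQCD through next-to-next-to-leading order (NNLO). The bound-state factors are obtained in closed form, in the $\MS$ scheme, for every radial excitation and every ratio of the quark masses. They contain the second-order effect of the running potential and all relativistic corrections of this order, including the $^3P_1$--$^1P_1$ transition. With the known two-loop matching coefficients they give the complete NNLO decay constants for equal masses. For arbitrary masses they fix the ratios between radial excitations. The spin dependence is also derived for the Cornell potential.
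\end{abstract}

\maketitle

\section{Introduction}

Decay constants control the production of mesons by weak currents, and they are less well known for $P$ waves than for $S$ waves. Most values come from quark models \cite{veseli,cheng}, and lattice results exist for some states \cite{bali}. Wang \cite{wang} computed the $^3P_0$, $^3P_1$ and $^1P_1$ constants from the full Salpeter equation. That calculation keeps relativistic kinematics, but it omits transverse gluon exchange and the radiative corrections to the current, so it is not complete at any order of QCD beyond the leading one.

When both quarks are heavy, nonrelativistic QCD (NRQCD) and potential NRQCD give a systematic expansion \cite{bbl,review}. A decay constant is then the product of a hard coefficient and a bound-state factor. The hard coefficients have been computed at two and three loops for equal masses \cite{kniehl,egner}, and also for flavor-changing currents \cite{xu,tao}. The $S$-wave bound-state factor has long been known in closed form at NNLO \cite{my,bks}. For $P$ waves the complete analytic results known to us stop at NLO \cite{pp,bpr}, apart from anomalous dimensions \cite{kniehl,tao,hoang}. The closest work is by Chung \cite{chung}, who obtained $\MS$ wave functions at the origin for equal masses, numerically with a confining potential, and also considered the perturbative case.

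In this letter we give the whole NNLO bound-state factor in closed form, for all radial excitations and arbitrary masses. To our knowledge the second-order static term and the unequal-mass relativistic term are new. The equal-mass limit of the latter overlaps with Ref.~\cite{chung}. The weak-coupling expansion does not apply to heavy-light mesons, and we do not treat them.

Section II collects the Hamiltonian and the currents. In Section III we derive the wave functions at the origin and the decay constants. Section IV contains checks, numerical values and a discussion of the range of validity.

\section{Effective Schr\"odinger Equation}

The quark and antiquark have pole masses $m_1\le m_2$, and there are $n_l$ massless flavors. We write
$$
M_0=m_1+m_2,\qquad m=\frac{m_1m_2}{M_0},\qquad \eta=\frac{m}{M_0},\qquad
\Delta=\frac{m_2-m_1}{M_0}=\sqrt{1-4\eta},
$$
$$
a=C_F\alpha_s(\mu),\qquad h=\frac{\alpha_s(\mu)}{4\pi},\qquad \rho=\frac{C_A}{2C_F}=\frac98 .
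$$
We count the velocity as $v\sim a$ and assume $ma^2\gg\Lambda_{QCD}$. Ultrasoft gluons then first contribute at relative order $\alpha_s^3$. Through NNLO the Hamiltonian is $T+V_s+\delta H$, with $T={\bf p}^2/2m$.

The static potential is $V_s=-a_V(r)/r$, where \cite{schroder}
\begin{equation}
a_V=a\Big\{1+h(a_1+2\beta_0t)+h^2\Big[a_2+\frac{\pi^2\beta_0^2}{3}+(4a_1\beta_0+2\beta_1)t+4\beta_0^2t^2\Big]\Big\}.
\label{static}
\end{equation}
Here $t=\ln(\mu re^{\gamma_E})$, $\beta_0=11-\frac23n_l$, $\beta_1=102-\frac{38}3n_l$, $a_1=\frac{31}3-\frac{10}9n_l$ and $a_2=456.749-66.354\,n_l+1.2346\,n_l^2$.

The relativistic terms make the wave function singular at the origin, so they are needed in $d=3-2\ve$ space dimensions. Let
$$
V=-\frac ar\,[1+2\ve t+O(\ve^2)]\;\propto\; r^{2\ve-1}
$$
be the $d$-dimensional Coulomb potential. In the on-shell scheme \cite{bks1,pps},
\begin{equation}
\delta H=-\frac{1-3\eta}{2m}T^2+\frac{\eta}{m}\{T,V\}
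+\big[\eta(1-2\ve)-\rho(1-\ve)\big]\frac{V^2}{2m}+\frac{V'}{m^2r}\,\Sigma .
\label{dH}
\end{equation}
Contact terms are omitted because they do not act on $P$ waves. The third term is the one-loop $1/m$ potential. Its abelian part is what remains when the retardation term $-\eta[T,[T,Y]]$, with $\nabla^2Y=-V$, is removed by a unitary transformation: $\eta[V,[T,Y]]=\eta(1-2\ve)V^2/2m$.

We represent the wave function by a matrix $\Psi$ in Pauli space, with the quark index on the left. With $\gamma_{ij}=[\sigma_i,\sigma_j]/2$, the spin operator is
\begin{equation}
\Sigma=\frac{1+2\eta}{8}({\cal L}_1+{\cal L}_2)+\frac{\Delta}{8}({\cal L}_1-{\cal L}_2)+\frac{\eta}{4}{\cal T},
\label{Sigma}
\end{equation}
$$
{\cal L}_1\Psi=-\gamma_{ij}r_i\partial_j\Psi,\qquad
{\cal L}_2\Psi=r_i\partial_j\Psi\,\gamma_{ij},\qquad
{\cal T}\Psi=(\delta_{ij}-d\,\hat r_i\hat r_j)\gamma_{ik}\Psi\gamma_{jk}.
$$
For $d=3$ these are ${\bf L}\cdot\boldsymbol\sigma_1$, ${\bf L}\cdot\boldsymbol\sigma_2$ and the tensor operator $S_{12}$.

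As in Ref.~\cite{wang}, the matrix element of $\bar q_2\gamma_\mu(1-\gamma_5)q_1$ between a meson of mass $M$ and the vacuum is, up to a phase, $FP_\mu$ for $0^+$ and $FMe_\mu$ for $1^+$. Flavor-singlet diagrams are excluded. Put $\tan\theta_i=|{\bf p}|/m_i$ and $\theta_\pm=(\theta_1\pm\theta_2)/2$. Between Dirac spinors of unit norm, with anticommuting $\gamma_5$, the currents reduce to
\begin{equation}
\gamma^0\to\sin\theta_-\,\boldsymbol\sigma\cdot\hat{\bf p},\qquad
\gamma^k\gamma_5\to\sin\theta_+\,\gamma_{kl}\hat p_l+\sin\theta_-\,\hat p_k ,
\label{cur}
\end{equation}
where
\begin{equation}
\sin\theta_+\simeq\frac{|{\bf p}|}{2m}\Big[1-\Big(\frac38-\eta\Big)\frac{{\bf p}^2}{m^2}\Big],\qquad
\sin\theta_-\simeq\frac{\Delta|{\bf p}|}{2m}\Big[1-\Big(\frac38-\frac\eta2\Big)\frac{{\bf p}^2}{m^2}\Big].
\label{sin}
\end{equation}
The three structures in Eq.~(\ref{cur}) annihilate the states $X={}^3P_0$, $^3P_1$, $^1P_1$. Their $d$-dimensional forms define our $\MS$ scheme, which for equal masses is that of Ref.~\cite{kniehl}. Operators with an explicit gluon field have scaleless matrix elements at this order.

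Each structure is multiplied by a hard coefficient $c_X(\mu)$. With $\ell=\ln(m_2/m_1)/\Delta$, the one-loop values \cite{xu,tao} are, in the same order,
\begin{equation}
\frac{c_X-1}{C_Fh}=3\ell-2,\qquad 3\Delta^2\ell-4,\qquad (3-8\eta)\ell-4 .
\label{oneloop}
\end{equation}

\section{Wave Functions and Decay Constants}

Let $n=2,3,\dots$ be the principal quantum number, so that the $1P$ level has $n=2$. Define
$$
\kappa=\frac{ma}{n},\qquad L_n=\ln\frac{\mu}{2\kappa},\qquad
S_k=\sum_{i=1}^k\frac1i,\qquad S^{(2)}_k=\sum_{i=1}^k\frac1{i^2},\qquad S=S_{n+1}.
$$
In this section we show that, up to relative corrections of order $\alpha_s^3$,
\begin{equation}
F_X={\cal N}_X\sqrt{\frac{N_c(n^2-1)\kappa^5}{\pi m^2M_0}}\;c_X(\mu)\,e^{hz_1+h^2z_2}\,\big(1+a^2K_X\big),
\label{main}
\end{equation}
with
\begin{equation}
K_X=\Big(\frac32+\rho+s_X\eta\Big)\frac{\Lambda_n}{3}-\frac{3+\rho+t_X\eta}{12}-\frac{11-8v_X\eta}{8n^2},
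\qquad \Lambda_n=L_n+\frac3n-S+\frac72 .
\label{K}
\end{equation}
The constants are listed in Table I, and $z_{1,2}$ are given in Eq.~(\ref{z}). Static and relativistic corrections do not interfere at NNLO, so we treat them in turn.

\begin{table}[h]
\caption{Constants in Eqs.~(\ref{main}), (\ref{K}) and (\ref{cornell}).}
\setlength{\tabcolsep}{0.5cm}
\begin{tabular}{cccccc}
\hline\hline
$X$&${\cal N}_X$&$s_X$&$t_X$&$v_X$&$\vartheta_X$\\ \hline
$^3P_0$&$\Delta$&$2$&$12$&$3/2$&$4$\\
$^3P_1$&$\sqrt{2/3}$&$-1$&$-6$&$1$&$6$\\
$^1P_1$&$\Delta/\sqrt3$&$0$&$-2$&$3/2$&$0$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Wave function in the static potential}

These corrections are finite, so we set $d=3$. We expand in Coulomb Sturmian functions, as in Refs.~\cite{pp,bks}. Define $A$ and $r_0$ by
$$
A=a_V(r_0),\qquad r_0=\frac{n\,e^{\psi(n+2)}}{2mA}.
$$
To the required order Eq.~(\ref{static}) is $a_V=AU$, with $U=1+b\tau+b^2\tau^2$, $\tau=\ln(r/r_0)$ and $b=O(\alpha_s)$.

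Let $-k^2/2m$ be the exact energy, and put $x=2kr$ and $R\propto xe^{-x/2}f(x)$. The radial equation becomes
\begin{equation}
\hat Kf=\bar n\,Uf,\qquad \hat K=-x\partial_x^2-(4-x)\partial_x+2,\qquad \bar n=mA/k .
\label{sturm}
\end{equation}
The eigenfunctions of $\hat K$ are $P_j=L^{(3)}_{n+j-2}(x)/L^{(3)}_{n+j-2}(0)$, $j\ge2-n$, with eigenvalues $n+j$. They are orthogonal with weight $x^3e^{-x}$, and $\langle P_0|P_0\rangle/\langle P_j|P_j\rangle$ equals
$$
\omega_j=\frac{(n+j)[(n+j)^2-1]}{w},\qquad w=n(n^2-1).
$$
The derivative of this cubic at $j=0$ is $\omega'=(3n^2-1)/w$.

We have $\tau=\ln x-\psi(n+2)+\ln(\bar n/n)$. The last term will be seen to be $O(b^2)$, so it can be dropped. To obtain the matrix of $\tau$, expand $L^{(3)}_k$ in the polynomials $L_i^{(3+\delta)}$ and differentiate their orthogonality relation at $\delta=0$. This gives $\tau P_j=\sum_i\tau_{ij}P_i$, with
\begin{equation}
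\tau_{ij}=-\frac1{i-j}\ \ (i>j),\qquad
\tau_{ij}=-\frac{\omega_i}{\omega_j(j-i)}\ \ (i<j),\qquad
\tau_{jj}=S_{n+j+1}-S .
\label{tau}
\end{equation}
Our choice of $r_0$ makes $\tau_{00}=0$. Let $g$ be the inverse of $\hat K-n$ on the complement of $P_0$, and let $\langle\cdots\rangle$ denote the normalized average in $P_0$. Perturbation theory gives
$$
f=\big[1+nb\,g\tau+b^2(n^2g\tau g\tau+n\,g\tau^2)\big]P_0,\qquad
\bar n=n-b^2\big(n^2\langle\tau g\tau\rangle+n\langle\tau^2\rangle\big).
$$

The normalized solution has $R'(0)^2=(2k)^5f(0)^2/\langle f|x|f\rangle$. By the virial theorem, $\langle f|x|f\rangle=2\bar n\langle f|U+dU/d\tau|f\rangle$, and
$$
\frac{\langle f|U+dU/d\tau|f\rangle}{\langle P_0|P_0\rangle}
=1+b+b^2\big(n^2\langle\tau g^2\tau\rangle+2n\langle\tau g\tau\rangle+\langle\tau^2\rangle\big).
$$
Since $k=mA/\bar n$, it follows that
\begin{equation}
R'(0)=\frac23\sqrt{n^2-1}\,\Big(\frac{mA}{n}\Big)^{5/2}e^{bq_1+b^2q_2},\qquad
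q_1=ny-\frac12,\qquad q_2=\frac14-\frac{n^2y^2}{2}+W,
\label{Rp}
\end{equation}
where $y=(g\tau P_0)(0)$ and
$$
W=\big[(n^2g\tau g\tau+n\,g\tau^2)P_0\big](0)+\frac52\langle\tau^2\rangle+2n\langle\tau g\tau\rangle-\frac{n^2}{2}\langle\tau g^2\tau\rangle .
$$

Every $P_j(0)$ equals 1, so Eq.~(\ref{tau}) gives
\begin{equation}
y=-\zeta_2+\sum_{k=1}^{n-2}\frac{\omega_{-k}}{k^2}
=-\zeta_2+S^{(2)}_{n+1}-\omega'S+\frac{5n-2}{2n(n-1)},
\label{y}
\end{equation}
\begin{equation}
W=\sum_{j\ne0}(n+j)\Big[\frac{nD_j}{j^3}+\frac{(5j-n)\Omega_j}{2j^4}\Big],\qquad
D_j=j^2\tau_{j0}\sum_{i\ne0}\frac{\tau_{ij}}{i}.
\label{Wsum}
\end{equation}
Here $\Omega_j=1/\omega_j$ for $j>0$ and $\Omega_j=\omega_j$ for $j<0$.

To evaluate $D_j$ we use $j/[i(j-i)]=1/i+1/(j-i)$. The sum may start at $i=-n-1$, since $\omega_i$ vanishes at the three added points. Its polynomial part is
$$
\sum_{i=-n-1}^{j-1}\Big[\frac{\omega_j-\omega_i}{j-i}-\frac{\omega_i-1}{i}\Big]
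=\frac{j(n+j+1)(5n+3j-2)}{2w}\equiv\pi_j ,
$$
where $(\omega_i-1)/i$ means $\omega'$ at $i=0$. The remaining terms are harmonic sums. For $j,k>0$ we obtain
\begin{equation}
\begin{split}
D_j&=S+S_j+\frac{S_j-S-\omega'-2/j-\pi_j}{\omega_j},\\
D_{-k}&=S-S_k+\pi_{-k}-\omega_{-k}\Big(S+S_k-\frac2k\Big).
\end{split}
\label{D}
\end{equation}

The part of Eq.~(\ref{Wsum}) with $j>0$ is therefore
$$
\sum_{j\ge1}\Big\{\frac{n(n+j)(S+S_j)}{j^3}-\frac{n(5n+3j-2)}{2j^2(j+n-1)}
+\frac{w}{(n+j)^2-1}\Big[\frac{n(S_j-S-\omega')}{j^3}+\frac{5(j-n)}{2j^4}\Big]\Big\}.
$$
After partial fractioning, the only nontrivial sums are $\sum S_j/j^2=2\zeta_3$, $\sum S_j/j^3=\frac54\zeta_4$ and
$$
\sum_{j\ge1}S_j\Big(\frac1j-\frac1{j+\nu}\Big)=\zeta_2+\frac12\big(S_{\nu-1}^2+S^{(2)}_{\nu-1}\big).
$$
The $\zeta_4$ terms cancel, and we find
\begin{equation}
\begin{split}
W={}&n\Big(\frac52-\frac1{n^2-1}\Big)\zeta_3
+\Big[n^2\omega'S+\frac{n^2(3-7n^2)}{2(n^2-1)^2}-\frac{n(5n^2+3n-2)}{2(n^2-1)}\Big]\zeta_2\\
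&+\frac w2\big[\phi(n-1)-\phi(n+1)\big]+\frac{n(2n+1)}{2(n-1)^2}S_{n-1}
-\sum_{k=1}^{n-2}\frac{n-k}{k^3}\Big[nD_{-k}+\frac{n+5k}{2k}\,\omega_{-k}\Big],
\end{split}
\label{W}
\end{equation}
where
$$
\phi(\nu)=\frac1{\nu^3}\Big\{\frac n2\big(S_{\nu-1}^2+S^{(2)}_{\nu-1}\big)+\Big[\frac52+\frac{5n}{2\nu}-n(S+\omega')\Big]S_\nu\Big\}.
$$

It remains to express $A$ and $b$ through $\alpha_s(\mu)$. At $r=r_0$ we have $t=L_n+S-\ln(A/a)$. Iterating Eq.~(\ref{static}) gives
$$
\ln\frac Aa=hB_1+h^2B_2,\qquad b=2\beta_0h+2(\beta_1+\beta_0B_1)h^2,
$$
$$
B_1=a_1+2\beta_0(L_n+S),\qquad
B_2=a_2-a_1^2+\frac{\pi^2\beta_0^2}{3}+2\beta_1(L_n+S)+\frac{B_1^2}{2}-2\beta_0B_1 .
$$
Hence $R'(0)=\frac23\sqrt{n^2-1}\,\kappa^{5/2}e^{hz_1+h^2z_2}$, with
\begin{equation}
z_1=\frac52B_1+2\beta_0q_1,\qquad z_2=\frac52B_2+2(\beta_1+\beta_0B_1)q_1+4\beta_0^2q_2 .
\label{z}
\end{equation}

\subsection{Relativistic corrections to the wave function}

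Here we perturb around $H_0=T+V$, whose eigenvalue for $d=3$ is $E=-\kappa^2/2m$. In dimensional regularization, $\nabla\Psi(0)$ is the coefficient of the term exactly linear in ${\bf r}$ in the expansion of $\Psi$ at small $r$. Powers that depend on $\ve$ do not contribute. In particular $V\Psi$ does not contribute, so ${\bf p}^2$ in Eq.~(\ref{sin}) may be replaced by $2mE=-\kappa^2$.

We reduce Eq.~(\ref{dH}) to a single local operator in two steps, and then compute its effect.

\emph{Momentum-dependent terms.} As for $S$ waves \cite{my}, the equation of motion gives
$$
T^2\Psi=-(H_0-E)V\Psi+(E-V)^2\Psi,\qquad \{T,V\}\Psi=(H_0-E)V\Psi+2V(E-V)\Psi .
$$
Up to a constant, the first two terms of Eq.~(\ref{dH}) thus act on $\Psi$ as
$$
(H_0-E)Z+\frac{(1-\eta)E}{m}V-\frac{1+\eta}{2m}V^2,\qquad Z=\frac{1-\eta}{2m}V .
$$
The first operator changes $\Psi$ by $-(Z-\langle Z\rangle)\Psi$. It therefore changes $R'(0)$ by the relative amount $\langle Z\rangle=(1-\eta)E/m$. The second operator rescales $a$, and $R'(0)\propto a^{5/2}$. Together they give the relative correction
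\begin{equation}
\delta_1=\frac72(1-\eta)\frac Em=-\frac{7(1-\eta)a^2}{4n^2}.
\label{d1}
\end{equation}

\emph{Spin-dependent term.} We use a hypervirial identity \cite{hirsch} in $d$ dimensions. The function $u=r^{1-\ve}R$ obeys $u''=Qu$, with $Q=2m(V-E)+(1-\ve)(2-\ve)/r^2$. For any function $G(r)$, differentiation shows that $\tilde u=Gu'-G'u/2$ satisfies
$$
(H_0-E)\tilde u=-U_Gu,\qquad U_G=\frac1{2m}\Big(2G'Q+GQ'-\frac12G'''\Big).
$$
So $\tilde u-\langle u|\tilde u\rangle u$ is the first-order wave function for the perturbation $U_G$, and $\langle u|\tilde u\rangle=-\langle G'\rangle$. The choice $G=rV\propto r^{2\ve}$ gives
$$
U_G=2(1-\ve)\frac{V'}{mr}-(1-6\ve)V^2-4\ve EV .
$$
Now $\tilde u$ has no term $r^{2-\ve}$, and $\langle G'\rangle=2\ve\langle V\rangle$. Hence $U_G$ does not change $R'(0)$ as $\ve\to0$. Neither does $\ve EV$, since an insertion of $V$ is finite. We may therefore replace
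\begin{equation}
\frac{V'}{mr}\;\to\;\frac{1-5\ve}{2}\,V^2 .
\label{trade}
\end{equation}
All singular terms are now combined in $\xi V^2/2m$, where
\begin{equation}
\xi=\xi_0+\ve\xi_1+O(\ve^2)=-1-2\eta\ve-\rho(1-\ve)+(1-5\ve)\Sigma .
\label{xi}
\end{equation}

\emph{Insertion of $V^2$.} We compare the $d$-dimensional and three-dimensional solutions at small $r$. Such a conversion between position space and $\MS$ was introduced in Refs.~\cite{kps,chung}. On a $P$ wave the radial Laplacian maps $r^{1+4\ve}$ to $4\ve(3+2\ve)r^{4\ve-1}$. Thus
\begin{equation}
\frac{\delta R}{R}=\delta_{\rm bare}+\frac{\xi\,(rV)^2}{4\ve(3+2\ve)}+\cdots,
\label{short}
\end{equation}
where the omitted terms vanish as $r\to0$, and $\delta_{\rm bare}$ is the relative change of $R'(0)$.

For $d=3$ the same perturbation shifts the angular momentum by $\delta l=\xi_0a^2/3$. If the normalized solution behaves as $N_lr^l$, then $\delta R/R=\delta l\,(\ln r+\partial_l\ln N_l)$, with the number of nodes held fixed. The two expressions agree at fixed $r$ as $\ve\to0$, so
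$$
\delta_{\rm bare}=\delta l\,\big[\partial_l\ln N_l-\ln(\mu e^{\gamma_E})\big]-\frac{\xi a^2}{4\ve(3+2\ve)} .
$$
Subtracting the pole leaves
\begin{equation}
\delta_2=-a^2\Big(\frac{\xi_0\Lambda}{3}+\frac{\xi_1}{12}\Big),\qquad
\Lambda=\ln(\mu e^{\gamma_E})-\partial_l\ln N_l\big|_{l=1}-\frac16 .
\label{d2}
\end{equation}
For the Coulomb potential,
$$
N_l^2=\frac{(2\kappa)^{2l+3}\,\Gamma(n+l+1)}{2n\,(n-l-1)!\,\Gamma(2l+2)^2}.
$$
At fixed $n-l$ and $l=1$ this gives $\partial_l\ln N_l=\ln2\kappa-3/n+\psi(n+2)-2\psi(4)$. Hence $\Lambda$ equals $\Lambda_n$ of Eq.~(\ref{K}).

\subsection{Decay constant of the $^3P_0$ state}

The spin structure is $\boldsymbol\sigma\cdot{\bf r}$. From $\gamma_{ij}\sigma_j=(d-1)\sigma_i$ we get ${\cal L}_1={\cal L}_2=-(d-1)$.

For ${\cal T}$, take the first axis along ${\bf r}$. Consider a product of $j$ distinct Pauli matrices that includes the one for this axis. It anticommutes with $\gamma_{ik}$ when exactly one of $i,k$ occurs in the product, and commutes with it otherwise. Counting these pairs gives
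\begin{equation}
{\cal T}=-[(d-2j)^2-d]+d(2j-1-d)=-2(d-j)(d-2j).
\label{tensor}
\end{equation}
With $j=1$, Eqs.~(\ref{Sigma}) and (\ref{xi}) yield
$$
\Sigma=-\frac{1-\ve}{2}\,[1+4\eta(1-\ve)],\qquad
\xi_0=-\Big(\frac32+\rho+2\eta\Big),\qquad \xi_1=3+\rho+12\eta .
$$

The normalized wave function is $\Psi=R\,\boldsymbol\sigma\cdot\hat{\bf r}/\sqrt{8\pi}$. At leading order,
$$
F_{^3P_0}M=\sqrt{2MN_c}\,\frac{\Delta}{2m}\,{\rm Tr}[\boldsymbol\sigma\cdot\nabla\Psi(0)]
=\sqrt{\frac{MN_c}{\pi}}\,\frac{3\Delta R'(0)}{2m}.
$$
There are four relative corrections: $\delta_1$, $\delta_2$, the term $(3/8-\eta/2)a^2/n^2$ from Eq.~(\ref{sin}), and the term $\eta a^2/4n^2$ from $M=M_0+E$. Their sum is $a^2K_{^3P_0}$, which establishes Eq.~(\ref{main}) for this state.

For equal masses $F_{^3P_0}$ vanishes, but the constant defined by $\langle0|\bar QQ|^3P_0\rangle=Mf_S$ does not. Its vertex is $\sin\theta_+\,\boldsymbol\sigma\cdot\hat{\bf p}$. So $f_S$ is given by the same formula with ${\cal N}=1$, $v=1$ and the scalar coefficient $c_s$ of Ref.~\cite{kniehl}.

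\subsection{Decay constants of the $^3P_1$ and $^1P_1$ states}

The spin structures are $\Psi_3=e_k\gamma_{kl}r_l$ and $\Psi_1={\bf e}\cdot{\bf r}$. Using $\gamma_{ij}\gamma_{jk}=(d-2)\gamma_{ik}+(d-1)\delta_{ik}$ and Eq.~(\ref{tensor}) with $j=2$, we find
$$
{\cal L}_{1,2}\Psi_3=-(d-2)\Psi_3\pm(d-1)\Psi_1,\qquad {\cal L}_{1,2}\Psi_1=\pm\Psi_3,
$$
$$
{\cal T}\Psi_3=-2(d-2)(d-4)\Psi_3,\qquad {\cal T}\Psi_1=0 .
$$
The two structures therefore close under $\Sigma$ in any dimension:
\begin{equation}
\Sigma\Psi_3=-\frac{(1-2\ve)(1-4\eta\ve)}{4}\Psi_3+\frac{\Delta(1-\ve)}{2}\Psi_1,\qquad
\Sigma\Psi_1=\frac\Delta4\Psi_3 .
\label{mix}
\end{equation}

The doublet is degenerate before $\delta H$ is included. We define the corrected $^3P_1$ and $^1P_1$ states by taking their first-order corrections orthogonal to the unperturbed doublet. Equation (\ref{d2}) holds for each eigenvector of $\Sigma$ and is linear in $\xi$, so it holds as a matrix relation. Since $\Sigma$ is hermitian, we may let it act on the adjoint of the axial vertex in Eq.~(\ref{cur}), which is proportional to $\Psi_3-\Delta\Psi_1$:
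$$
\Sigma(\Psi_3-\Delta\Psi_1)=\Big[-\frac12+\eta+\ve\Big(\frac12+\eta\Big)\Big]\Psi_3
+\Big[-\frac{1-\ve}{2}\Big](-\Delta\Psi_1)+O(\ve^2).
$$
Subtracting poles in the coefficients of $\Psi_3$ and $\Psi_1$ is the $\MS$ renormalization of the two operators. Inserting the two square brackets in Eq.~(\ref{xi}) gives
\begin{align*}
^3P_1:&\qquad \xi_0=-\Big(\frac32+\rho-\eta\Big),& \xi_1&=3+\rho-6\eta,\\
^1P_1:&\qquad \xi_0=-\Big(\frac32+\rho\Big),& \xi_1&=3+\rho-2\eta .
\end{align*}

The normalized wave functions are $\sqrt{3/16\pi}\,R\,\Psi_3/r$ and $\sqrt{3/8\pi}\,R\,\Psi_1/r$. Their traces with the vertex give the leading terms
$$
F_{^3P_1}=\sqrt{\frac{3N_c}{2\pi M}}\,\frac{R'(0)}{m},\qquad
F_{^1P_1}=\Delta\sqrt{\frac{3N_c}{4\pi M}}\,\frac{R'(0)}{m}.
$$
The current corrections are $(3/8-\eta)a^2/n^2$ and $(3/8-\eta/2)a^2/n^2$, respectively. Adding $\delta_1$, $\delta_2$ and the mass correction completes the derivation of Eqs.~(\ref{main}) and (\ref{K}).

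For $m_1\ne m_2$ the two physical $1^+$ constants are obtained from $(F_{^3P_1},F_{^1P_1})$ by a rotation. By Eq.~(\ref{mix}), its angle obeys $\tan2\Theta=2\sqrt2\,\Delta$ at leading order. The corrections to $\Theta$ involve the fine structure at higher orders, and we have not computed them. The sum of the squares of the two constants does not depend on them.

\subsection{Decay constants with a confining potential}

The spin dependence can also be obtained in the Cornell model, $V_s=V+\lambda r$. We keep Eq.~(\ref{dH}) and add the Thomas term of scalar confinement,
$$
-\frac{\lambda}{4r}\Big(\frac{{\cal L}_1}{m_1^2}+\frac{{\cal L}_2}{m_2^2}\Big).
$$
Spin-independent corrections to the confining force multiply the three decay constants by a common factor, so their form need not be specified.

The linear term adds $(1+4\ve)\lambda rV$ to $U_G$, which is a constant for $d=3$. Hence Eq.~(\ref{trade}) is unchanged. Equation (\ref{d2}) also holds, now with the Cornell normalization $N_l$.

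The Thomas term is proportional to $1/r$, so it only shifts $a$. Applying it to $\boldsymbol\sigma\cdot{\bf r}$ and to $\Psi_3-\Delta\Psi_1$ as above gives $\delta a=(-2+\vartheta_X\eta)\lambda/4m^2$. To first order in the relativistic corrections, we therefore have
\begin{equation}
F_X={\cal F}\,{\cal N}_X\,c_X\Big\{1+\eta\Big[\frac{s_Xa^2\Lambda}{3}-\frac{t_Xa^2}{12}-\frac{2v_XE}{m}
+\frac{\vartheta_X\lambda}{4m^2}\,\frac{\partial\ln N_1}{\partial a}\Big]\Big\}.
\label{cornell}
\end{equation}
Here ${\cal F}$ is the same for the three states, and $E$ is the eigenvalue of $T+V+\lambda r$. The $\MS$ ratios thus require only the energy and two derivatives of the nonrelativistic normalization. No regulator or Green function is needed.

\section{Numerical Results and Discussion}

We first compare Eq.~(\ref{main}) with known results.

(i) With Eq.~(\ref{y}), $2z_1$ equals the NLO correction in Eq.~(3.24) of Ref.~\cite{bpr}. The combination $\frac52\ln a+hz_1+h^2z_2$ is independent of $\mu$ through order $h^2$, as it must be.

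(ii) For equal masses, $d(a^2K_X)/d\ln\mu$ is $\alpha_s^2(\frac23C_F^2+\frac16C_FC_A)$ for $^3P_0$ and $\alpha_s^2(\frac5{12}C_F^2+\frac16C_FC_A)$ for $^3P_1$. These cancel the factorization-scale logarithms of the two-loop coefficients in Ref.~\cite{kniehl}.

(iii) For $\eta=\rho=0$ the problem is that of a Dirac particle in a Coulomb field, where the hard loops at threshold are scaleless. The current measures the lower component of the $nP_{1/2}$ state, which behaves as $f_0r^{\gamma-1}$. With $\gamma=\sqrt{1-a^2}$ and $N^2=n^2-2(n-1)(1-\gamma)$, the exact solution \cite{bethe} has
$$
f_0\propto\Big(\frac{2ma}{N}\Big)^{\gamma+1/2}\frac{N+n-2}{\Gamma(2\gamma+1)}
\Big[\frac{\big(1-\sqrt{1-a^2/N^2}\big)\Gamma(2\gamma+n)}{N(N-1)}\Big]^{1/2}.
$$
The $d$-dimensional radial Dirac equations give the short-distance factor $1-(rV)^2/8\ve$, so the $\MS$ value is $f_0(\mu e^{\gamma_E})^{1-\gamma}$. Its relative correction is
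$$
a^2\Big[\frac12\Big(L_n+\frac3n-S+3\Big)-\frac{11}{8n^2}\Big].
$$
This agrees with Eq.~(\ref{K}) for all three states, including the constant.

(iv) The method of Section III\,B also applies to $S$ waves, where Eq.~(\ref{trade}) is replaced by $\nabla^2V\to2m(1-4\ve)V^2$ for the contact term. For the equal-mass triplet it gives $\xi=-\frac13-\rho+\ve(\rho-\frac{26}9)$. The relative correction to $|\Psi(0)|^2$ is then
$$
a^2\Big[\Big(\frac23+2\rho\Big)\Big(L_n+\frac2n-S_n+\frac32\Big)+\frac{13}9-\frac\rho2-\frac{15}{8n^2}\Big],
$$
which is the known $\MS$ result \cite{bks}. This tests the recoil and nonabelian constants that are absent in (iii).

For the two lowest levels, Eqs.~(\ref{Rp}) and (\ref{W}) give
\begin{align*}
1P:&\qquad q_2=\frac{13}{3}\zeta_3-2\zeta_2^2-\frac19\zeta_2+\frac{973}{162},\\
2P:&\qquad q_2=\frac{57}{8}\zeta_3-\frac92\zeta_2^2+\frac{275}{32}\zeta_2-\frac{695}{512}.
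\end{align*}
Values of the closed expressions are listed in Table II.

\begin{table}[h]
\caption{Level-dependent coefficients in Eq.~(\ref{main}).}
\setlength{\tabcolsep}{0.5cm}
\begin{tabular}{ccccc}
\hline\hline
level&$n$&$q_1$&$q_2$&$\Lambda_n-L_n$\\ \hline
$1P$&2&$-3.790$&$5.621$&$19/6$\\
$2P$&3&$-4.685$&$9.167$&$29/12$\\
$3P$&4&$-5.380$&$12.201$&$59/30$\\
\hline\hline
\end{tabular}
\end{table}

For equal masses $m_Q$ we use the nonsinglet coefficients in Eq.~(13) of Ref.~\cite{kniehl}. At $\mu=m_Q$ and $n_l=4$ they are
$$
c_{^3P_1}=1-\frac43\frac{\alpha_s}{\pi}-28.34\Big(\frac{\alpha_s}{\pi}\Big)^2,\qquad
c_s=1-\frac23\frac{\alpha_s}{\pi}-30.60\Big(\frac{\alpha_s}{\pi}\Big)^2 .
$$
For the $1P$ level, with $\alpha_s$ taken at $\mu=2\kappa=2m_Q\alpha_s/3$, the complete NNLO result is
\begin{equation}
F_{^3P_1}=\sqrt{\frac{12\kappa^5}{\pi m_Q^3}}\,\Big[1+1.80\,\alpha_s+\Big(5.36+1.97\ln\frac{m_Q}{2\kappa}\Big)\alpha_s^2\Big].
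\label{num}
\end{equation}
The static and nonabelian bound-state terms cancel between states of the same level. For the $1P$ level this leaves the much smaller corrections
\begin{equation}
\frac{f_S}{F_{^3P_1}}=\sqrt{\frac32}\,\Big[1+0.212\,\alpha_s(m_Q)+\Big(0.60+\frac49\ln\frac{m_Q}{2\kappa}\Big)\alpha_s^2\Big].
\label{ratio}
\end{equation}

For unequal masses $c_X$ cancels between radial excitations, so Eq.~(\ref{main}) gives these ratios completely at NNLO. Absolute values need the two-loop constants of $c_X$ in the basis of Eq.~(\ref{cur}). We have not converted the results of Ref.~\cite{tao} to this basis, and we know of no separate two-loop result for $c_{^1P_1}$.

For comparison with Ref.~\cite{wang}, take its masses $m_b=5.224$ GeV and $m_c=1.7553$ GeV. At leading order $F_{^3P_0}/F_{^3P_1}=0.61$ and $F_{^1P_1}/F_{^3P_1}=0.35$ for the $c\bar b$ system, close to the Salpeter values $0.55$ and $0.31$. The hard corrections in Eq.~(\ref{oneloop}), which that model omits, multiply these ratios by $1+0.74\,\alpha_s$ and $1+0.18\,\alpha_s$.

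The fixed-order series has a limited range of validity. For bottomonium the condition $\mu=2\kappa$ gives $\alpha_s\approx0.4$, where the last term of Eq.~(\ref{num}) exceeds the one before it. So Eq.~(\ref{num}) is the large-mass expansion of QCD, and it is not a precise value for the physical $\chi_{b1}$. For the observed states the ratios (\ref{cornell}) and (\ref{ratio}) are better suited to applications.

In conclusion, we have obtained the bound-state factors of the $^3P_0$, $^3P_1$ and $^1P_1$ decay constants in closed form at NNLO, for all radial excitations and all ratios of the heavy-quark masses. This is one order beyond the previous complete analytic results.

\begin{thebibliography}{99}
\bibitem{veseli} S. Veseli and I. Dunietz, Phys. Rev. D {\bf 54}, 6803 (1996).
\bibitem{cheng} H.-Y. Cheng, C.-K. Chua and C.-W. Hwang, Phys. Rev. D {\bf 69}, 074025 (2004).
\bibitem{bali} G. S. Bali, S. Collins, A. Cox and A. Sch\"afer, Phys. Rev. D {\bf 96}, 074501 (2017).
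\bibitem{wang} G.-L. Wang, Phys. Lett. B {\bf 650}, 15 (2007).
\bibitem{bbl} G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{review} N. Brambilla, A. Pineda, J. Soto and A. Vairo, Rev. Mod. Phys. {\bf 77}, 1423 (2005).
\bibitem{kniehl} B. A. Kniehl, A. Onishchenko, J. H. Piclum and M. Steinhauser, hep-ph/0604072.
\bibitem{egner} M. Egner, M. Fael, F. Lange, K. Sch\"onwald and M. Steinhauser, arXiv:2203.11231.
\bibitem{xu} J. Xu and D. Yang, arXiv:1604.04441.
\bibitem{tao} W. Tao, Z.-J. Xiao and R. Zhu, JHEP {\bf 05}, 189 (2023).
\bibitem{my} K. Melnikov and A. Yelkhovsky, Phys. Rev. D {\bf 59}, 114009 (1999).
\bibitem{bks} M. Beneke, Y. Kiyo and K. Schuller, hep-ph/0501289.
\bibitem{pp} A. A. Penin and A. A. Pivovarov, hep-ph/9904278.
\bibitem{bpr} M. Beneke, J. Piclum and T. Rauh, arXiv:1312.4792.
\bibitem{hoang} A. H. Hoang and P. Ruiz-Femen\'ia, Phys. Rev. D {\bf 74}, 114016 (2006).
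\bibitem{chung} H. S. Chung, arXiv:2106.15514.
\bibitem{schroder} M. Peter, Nucl. Phys. B {\bf 501}, 471 (1997); Y. Schr\"oder, Phys. Lett. B {\bf 447}, 321 (1999).
\bibitem{bks1} M. Beneke, Y. Kiyo and K. Schuller, arXiv:1312.4791.
\bibitem{pps} C. Peset, A. Pineda and M. Stahlhofen, arXiv:1511.08210.
\bibitem{hirsch} J. O. Hirschfelder, J. Chem. Phys. {\bf 33}, 1462 (1960).
\bibitem{kps} Y. Kiyo, A. Pineda and A. Signer, Nucl. Phys. B {\bf 841}, 231 (2010).
\bibitem{bethe} H. A. Bethe and E. E. Salpeter, {\it Quantum Mechanics of One- and Two-Electron Atoms} (Springer, Berlin, 1957), Sec.~14.
\end{thebibliography}

\end{document}
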